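\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\slk}{sl}

\begin{document}

\title{Mazur-type manifolds with Milnor fillable boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Mazur-type rational homology ball with $L$--space boundary is built on an algebraic braid as soon as its co-core induces the contact structure of a complex surface singularity. The same argument shows that a fibered knot in $S^3$ with a Milnor fillable positive surgery is algebraic. No assumption is made on the singularity. We deduce a sharp genus bound for Seifert fibered $L$--space surgeries, which only algebraic knots attain.
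\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Mazur-type manifold of winding number $n$} we mean a $4$--manifold $M$ obtained from $S^1\times B^3$ by attaching one $2$--handle, along a knot $K\subset S^1\times S^2$ that runs $n\geq 1$ times algebraically around the $S^1$ factor. It is a rational homology ball, and it is contractible when $n=1$. Let $K'\subset\partial M$ be the boundary of the co-core. If $\partial M$ is an $L$--space, then $K$ is a closed spherical braid and $K'$ is Floer simple \cite{NV,RR}. So $K'$ is the binding of a rational open book, and it supports two contact structures \cite{BEV}, one on $\partial M$ and one on $-\partial M$. Both are tight \cite[Theorem~1]{HP}. Our main result identifies $M$ when either of them comes from complex geometry.

\begin{theorem}\label{main}
Let $M$ be a Mazur-type manifold of winding number $n\geq 2$ whose boundary is an $L$--space. If one of the two contact structures supported by $K'$ is Milnor fillable, then $K'$ is a curvetta knot, and a diffeomorphism of $S^1\times B^3$ carries $K$ to an algebraic braid.
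\end{theorem}

Here a contact $3$--manifold is \emph{Milnor fillable} if it is contactomorphic to the link of a normal complex surface singularity, with its field of complex tangencies \cite{CNP}. Co-orientations play no role, since we may conjugate the singularity. A knot in the link is a \emph{curvetta knot} if, up to diffeomorphism of the link, it bounds a complex disk in a good resolution that meets the exceptional curve transversely in one smooth point. An \emph{algebraic braid} is a knot
\[ \{(t^n/|t|^n,\,f(t)) : |t|=\varepsilon\}\subset S^1\times \C P^1, \]
where $\varepsilon$ is small and $t\mapsto (t^n,f(t))$ is an injective holomorphic germ.

\begin{remark}
Conway and Tosun \cite{CT} proved that $B^4$ is the only Mazur-type manifold of winding number $1$ with irreducible $L$--space boundary. Their proof rests on the fact that an honest open book which is tight for both orientations has trivial monodromy. This is false for rational open books. Indeed, every closed spherical braid has $L$--space surgeries \cite{BBL,RR}, so some further hypothesis is needed when $n\geq 2$. Hedden and Plamenevskaya \cite{HP} suggested using the two contact structures to identify the knot, and Theorem~\ref{main} does this for all singularity links.
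\end{remark}

Theorem~\ref{main} is a statement about surgeries on knots in $S^1\times S^2$, and its proof works in $S^3$ as well. If $K\subset S^3$ is fibered and $p>0$, then the dual knot $K'$ supports a contact structure $\xi_p^+(K)$ on $S^3_p(K)$ and a contact structure $\xi_p^-(K)$ on $-S^3_p(K)$. A knot in $S^3$ is \emph{algebraic} if it is the link of an irreducible plane curve singularity.

\begin{theorem}\label{sphere}
Let $K\subset S^3$ be a nontrivial fibered knot of genus $g$, and let $p\geq 2$ be an integer.
\begin{enumerate}
\item If $\xi_p^+(K)$ is Milnor fillable, then $K$ is algebraic.
\item If $K$ is a hyperbolic $L$--space knot and $p\geq 2g$, then $\xi_p^-(K)$ is not Milnor fillable.
\end{enumerate}
\end{theorem}

Where tight contact structures are classified, we get statements with no contact geometry in them. Call a singularity link $Y$ \emph{small} if it is a lens space, or a Seifert fibered $L$--space over $S^2$ with three singular fibers. Set
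\[ \nu(Y)=c_1(U)^2+b_2(U)+1, \]
where $U$ is a good resolution. This number is read off from the plumbing graph.

\begin{corollary}\label{genus}
Let $Y$ be a small singularity link, and suppose that $Y\cong S^3_p(K)$ as oriented manifolds, where $p\geq 2g(K)>0$. Then
\[ \big(p-2g(K)\big)^2\geq p\,\nu(Y), \]
and equality forces $K$ to be algebraic.

Equality holds if $K$ is algebraic and $p>\sum m_i^2$, where the $m_i$ are the multiplicities in its minimal normal crossing resolution. In that case, $K$ is the only knot with $p$--surgery $Y$ and Alexander polynomial $\Delta_K$.
\end{corollary}

The second part applies, for example, to $(rs+1)$--surgery on any algebraic $(r,s)$--cable of a torus knot. For rational double and triple points, the contact hypothesis holds automatically.

\begin{corollary}\label{triple}
Let $Y$ be a small singularity link whose minimal plumbing graph has all weights equal to $-2$, except for at most one weight $-3$. Then every Mazur-type manifold with boundary $\pm Y$ is built on an algebraic braid. Moreover, no hyperbolic knot $K\subset S^3$ has $S^3_p(K)\cong\pm Y$ for an integer $p\geq 2g(K)$.
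\end{corollary}

The closest earlier result is due to Cornwell \cite{Cornwell}. He showed that if the dual of a lens space surgery supports a universally tight contact structure, then it is \emph{homologous} to the dual of a torus knot. Like Greene's solution of the realization problem \cite{Greene}, this determines the invariants of the knot, and not the knot itself. Results that do identify the knot assume that its genus is small, either compared to the slope \cite{Baker06} or absolutely \cite{SS}, or that its tunnel number is one \cite{LMP}. For the state of the problem in $S^1\times S^2$, see \cite{BBL,GLL}.

We identify the knot by using a holomorphic curve to build a ribbon concordance from a curvetta knot to $K'$. Two ingredients are borrowed. The cobordism in Step~1 is a toric form of Gay's symplectic $2$--handle \cite{Gay}; such cobordisms were applied to fillings of positive surgeries in \cite{CET,MT}. Step~6 adapts Gordon's argument for ribbon concordances of fibered knots \cite{Gordon}, which Baker combined with tightness in \cite{Baker16}.

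\begin{remark}
These results do not settle the Berge Conjecture, nor its analogue in $S^1\times S^2$ \cite{BBL}. By Theorem~\ref{sphere}, both contact structures attached to a hyperbolic Berge knot are virtually overtwisted. The spheres of the plumbing can then not all be made holomorphic, and Step~5 below breaks down.
\end{remark}

\section{Proofs of Results}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{sphere}]
We treat three cases together: case (A) is Theorem~\ref{sphere}(1), case (B) is Theorem~\ref{main}, and case (C) is Theorem~\ref{sphere}(2), where we suppose for a contradiction that $\xi_p^-(K)$ is Milnor fillable. In each case, let $(Y,\xi)$ be the Milnor fillable contact manifold supported by $K'$. We will show in six steps that $K'$ is a curvetta knot.

Let $N$ be the exterior of $K'$ in $Y$, and let $\theta\colon N\to\R/\Z$ be its fibration, with connected fiber $F$. Orient $K'$ as the boundary of $F$. We use three classes in $H_1(\partial N)$:
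\begin{itemize}
\item $\lambda$, the class of a component of $\partial F$;
\item $\alpha$, the meridian of $K'$, for which $\theta(\alpha)=d$ is the order of $K'$ in $H_1(Y)$;
\item $\beta$, the longitude of $K'$ whose filling is $S^3$ or $S^1\times S^2$.
\end{itemize}
Write $\lambda=u\beta+v\alpha$. In cases (A) and (C), let $\mu$ be the meridian of $K$ with $\theta(\mu)=1$. Then we have the following.
\[
\begin{array}{c|cccccc}
 & Y & \alpha & \beta & \theta(\beta) & d & u\\ \hline
\text{(A)} & S^3_p(K) & p\mu+\lambda & -\mu & -1 & p & p\\
\text{(B)} & \pm\partial M & & \lambda & 0 & n & 1\\
\text{(C)} & -S^3_p(K) & p\mu-\lambda & \mu & 1 & p & p
\end{array}
\]
Note that $d\geq 2$ in all cases. Since $K'$ is the binding, its rational self-linking number is $\slk(K')=-\chi(F)/d$ \cite{BE}. This equals $(n-2)/n$ in case (B) and $(2g-1)/p$ in case (C), so
\begin{equation}\label{small}
\slk(K')<1\quad\text{in cases (B) and (C).}
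\end{equation}

\medskip
{\bf Step 1:} We build a symplectic $2$--handle cobordism on a contact form for which $K'$ is the only short Reeb orbit.

We may take $d\theta$ to be translation invariant near the torus $\partial N$, and we regard invariant $1$--forms as linear functions on $H_1(\partial N)$. Fix an irrational number $a>0$, let $\eta$ be the invariant form with $\eta(\lambda)=1$ and $\eta(\alpha)=-a$, and put $A=d/(ua)$. We choose $a$ and a constant $\kappa$ as follows.
\begin{itemize}
\item In cases (A) and (B), we take $A<1/3$ and $\kappa=3A/2$.
\item In case (C), we take $1<A<4/3$ and $\kappa=3/2$.
\end{itemize}
In the three cases, $\eta(\beta)$ equals $(1+a)/p$, $1$, and $(1-a)/p$. It is always positive.

Let $\widehat N=N\cup(\partial N\times[\tau_0,\infty))$. As in the Thurston--Winkelnkemper construction, choose a $1$--form $b$ on $\widehat N$ such that $db$ is positive on the pages, and such that $b=\tau\eta$ on the end and near $\partial N$. The line field $\ker db$ is transverse to the pages. It has no closed orbits on the end, because $a$ is irrational. The \emph{period} of a closed orbit is its intersection number with a page.

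In case (C), we also arrange that there is no orbit of period $1$. By \cite{Ni23}, the monodromy of $K$ is freely isotopic to a pseudo-Anosov map without fixed points. Since $K$ supports the tight contact structure on $S^3$ \cite{Hedden}, its fractional Dehn twist coefficient $c$ lies in $(0,1/2]$ \cite{HKM,KR}. Smooth this map near its singular points and near the puncture by cutting off the local Hamiltonians, as in \cite{CC}. The result preserves area, and is a rigid rotation near the puncture. It has no new fixed points, since every singular point and every sector at the puncture is moved. Near $\partial N$, its suspension is the linear flow in the direction $\mu-c\lambda$. In a collar, turn this direction through the directions $\mu-t\lambda$ until $t=\eta(\mu)$. As $c$ and $\eta(\mu)$ both lie in $(0,1)$, this creates no orbit of period $1$. The invariant area form defines a closed $2$--form on $N$, which is exact because $H^2(N;\R)=0$. After adding a closed form, a primitive has the required shape near $\partial N$, and we take it to be $b$.

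In all cases, a small perturbation of $b$ inside $N$ makes the closed orbits nondegenerate. By rescaling $b$ and $\tau$, we can also make $\tau_0$ and $b|_N$ as small as we please.

On $\R\times\widehat N$, with coordinate $\sigma$ on $\R$, put
\[ \Lambda=\sigma\,d\theta+b,\qquad \omega=d\Lambda. \]
The form $\omega$ is symplectic. The torus acts on the end, and the circle in the class $\gamma$ has moment map $h_\gamma=\sigma\theta(\gamma)+\tau\eta(\gamma)$. On the line $h_\alpha=0$ we have $\tau=\sigma d/a$, and so $h_\beta=\tau/u=\sigma A$. Thus the lines $h_\alpha=0$ and $h_\beta=\kappa$ meet at $\sigma=\kappa/A>1$.

Fix $\sigma_1>\kappa/A$, with $\sigma_1<\kappa$ in case (C). Take the region $1\leq\sigma\leq\sigma_1$, discard the part of the end where $h_\alpha<0$ or $h_\beta>\kappa$, and perform symplectic cuts \cite{Lerman} along the two edges. For small $\tau_0$, both edges lie in the end. Since $\alpha$ and $\beta$ form a basis of $H_1(\partial N)$, we obtain a smooth compact symplectic manifold $W$. It is diffeomorphic to $Y\times I$ with a $2$--handle attached along $K'$ with framing $\beta$. The edge $h_\alpha=0$ gives the core, a symplectic disk of area $\kappa-A$. The edge $h_\beta=\kappa$ gives the co-core $\Delta$, which is also symplectic.

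The boundary component $\{\sigma=1\}=Y$ is concave, with contact form $\Lambda_0=d\theta+b$. Its Reeb field is positively transverse to the pages and has $K'$ as an orbit, so $\ker\Lambda_0=\xi$. For small $b|_N$, an orbit of period $j$ has action at least $9j/10$. Therefore:
\begin{equation}\label{short}
\begin{gathered}
K'\text{ has action }A,\text{ with }A<\kappa<2A,\\
\text{and every other simple orbit has action greater than }\kappa.
\end{gathered}
\end{equation}
For a $2$--chain $S$ in $W$ with boundary in $Y$, define $\deg S=S\cdot\Delta$. Then
\begin{equation}\label{area}
\int_S\omega+\int_{-\partial S}\Lambda_0=\kappa\deg S,
\end{equation}
since both sides are homomorphisms on $H_2(W,Y)\cong\Z$, and they agree on the core.

It remains to describe the other boundary component, $\{\sigma=\sigma_1\}$. In cases (A) and (C), the primitive $\Lambda-\kappa\theta(\beta)\,d\theta$ vanishes on $\beta$ along the edge $h_\beta=\kappa$, so it descends to $W$ near this component.
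\begin{itemize}
\item In case (A), it restricts to $(\sigma_1+\kappa)\,d\theta+b$. The component is a convex $S^3$, with the contact structure supported by $K$.
\item In case (B), a neighborhood of the component is fibered by symplectic spheres $\widehat F$, the capped-off pages.
\item In case (C), the primitive restricts to $-(\kappa-\sigma_1)\,d\theta+b$. For small $b|_N$, the component is a concave $S^3$, with the contact structure supported by $K$. This is the standard one, so we fill it with a ball and include the ball in $W$. Then $W$ is the trace of $p$--surgery on $K$, and \eqref{area} still holds.
\end{itemize}

\medskip
{\bf Step 2:} We fill $Y$ by a resolution of the singularity, with a long neck.

Let $U$ be a good resolution of a small neighborhood $\{|z|^2\leq\varepsilon\}$ of the singular point. As $Y$ is a rational homology sphere, the exceptional curve $C=C_1\cup\dots\cup C_k$ is a tree of spheres. Give $U$ a K\"ahler form that equals $dd^c|z|^2$ near $\partial U$. Attach the part of the symplectization of $\xi$ that lies between $\partial U$ and the graph of a large multiple of $\Lambda_0$. Then attach a further neck of length $L$, and rescale so that this neck is
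\[ \big([-L,0]\times Y,\ d(e^s\Lambda_0)\big). \]
Call the result $U_L$, and let $X_L=U_L\cup W$. The manifolds $X_L$ are all diffeomorphic, and the classes of their symplectic forms stay bounded as $L\to\infty$. The group $H_2(X_L)$ has rank $k+1$. Since $H_1(U)=0$,
\begin{equation}\label{onto}
\deg\colon H_2(X_L)\to\Z\quad\text{is onto.}
\end{equation}

We choose a compatible almost complex structure $J$ on $X_L$. On $U$, it is the given complex structure. On the neck, it is cylindrical and adapted to $\Lambda_0$. We foliate the region in between by graphs in the symplectization, and ask that $J$ preserve the contact planes of each leaf. On $W$, it is independent of $L$. Near the outer boundary, it is cylindrical in case (A), and it makes the spheres $\widehat F$ holomorphic in case (B).

The level sets of $|z|^2$, the leaves, and the slices $\{s\}\times Y$ are all strictly pseudoconvex. Hence they are the level sets of a function $\psi\colon U_L\to\R$ that has its minimum along $C$, and that is strictly plurisubharmonic, without critical points, on $U_L\setminus C$.

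We claim that
\begin{equation}\label{positive}
\text{every closed irreducible $J$--curve other than the $C_i$ has positive degree.}
\end{equation}
By the maximum principle, such a curve is not contained in $U_L$. Its part in $W$ has positive area. The form $\Lambda_0=-ds\circ J$ is nonnegative along the boundary of its part in $U_L$. So the claim follows from \eqref{area}.

\medskip
{\bf Step 3:} We find a closed irreducible $J$--curve $E\subset X_L$ of degree $1$.

\emph{Case (A).} Here $X_L$ is a strong filling of a contact $S^3$, so it is a blow-up of the ball \cite{Gromov,McDuff}. Thus $H_2(X_L)$ has a basis of exceptional classes $e_0,\dots,e_k$. By Gromov compactness, each $e_i$ is represented by a possibly reducible $J$--curve.

Distinct irreducible curves are linearly independent in $H_2(X_L)$. Indeed, a relation could be written as $Z_1=Z_2$, with $Z_1$ and $Z_2$ effective and without common components. Then $Z_1^2=Z_1\cdot Z_2\geq 0$, so $Z_1=Z_2=0$ in the negative definite lattice, while nonempty curves have positive area. It follows that there is exactly one irreducible curve $E$ besides the $C_i$, and that these $k+1$ curves generate $H_2(X_L)$. By \eqref{onto} and \eqref{positive}, $\deg E=1$.

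We record a little more in this case. If $Z=\sum a_ie_i$ has positive area, then some $a_i$ is positive, and so
\[ Z^2-c_1(Z)=-\sum a_i(a_i+1)\leq -2. \]
Apply this to $Z=E$ and to $Z=E+C$, and use the adjunction formula. We find that
\begin{equation}\label{caseA}
\text{in case (A), $E$ is an embedded sphere and $E\cdot C\leq 1$.}
\end{equation}

\emph{Case (B).} Close up $X_L$ symplectically with $D^2\times S^2$ \cite{Eliashberg}, and extend $J$. By \cite{McDuff}, the result is a blow-up of a ruled surface with fiber $\widehat F$. The group $H_2(X_L)$ is the orthogonal complement of $\widehat F$, and it is generated by $\widehat F$ and $k$ exceptional classes. Each of these classes is represented by a connected $J$--curve. By positivity of intersections, these curves cannot cross the holomorphic fibers near $\partial X_L$. So $H_2(X_L)$ is generated by irreducible curves in $X_L$.

There is a connected $J$--curve $Z$ in the class of $\widehat F$ through any given point of $C$. Since $\widehat F\cdot C_i=0$ for all $i$, it contains $C$. It has at least one more component, because $C$ is negative definite. Its components are linearly independent by Zariski's lemma, so it has exactly one more component, $E$.

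Any other irreducible curve in $X_L$ is disjoint from $Z$. It is therefore orthogonal to all of $H_2(X_L)$, and so its class is a multiple of $\widehat F=[Z]$. Thus $E$ and the $C_i$ generate $H_2(X_L)$, and again $\deg E=1$.

\emph{Case (C).} Now $X_L$ is closed, with $b_1=0$ and $b^+=1$. Let $\Sigma$ be the union of $\Delta$ and a Seifert surface for $K$. The degree of a class is its intersection number with $\Sigma$, and $\Sigma^2=p$. Since $\Delta$ is a symplectic disk and $\slk(K)=2g-1$, we have $c_1(\Sigma)=p-2(g-1)$. Note that $g\geq 2$, as $K$ is a hyperbolic $L$--space knot.

For $0\leq i\leq p/2$, consider the characteristic classes $c$ on $X_L$ with $c(\Sigma)=p-2i$. They all restrict to the same $\mathrm{Spin}^c$ structure $\mathfrak t_i$ on $Y$. By \cite{NW},
\[ d(Y,\mathfrak t_i)=\frac14-\frac{(p-2i)^2}{4p}+2V_i, \]
where $V_0\geq V_1\geq\cdots$ are invariants of $K$. Since $Y$ is an $L$--space, the singularity is rational \cite{Nem17}. Hence $4d(Y,\mathfrak t_i)$ is the maximum of $(c|_U)^2+k$ \cite{Nem05}. So the largest square of a class $c$ as above is $1-k+8V_i$.

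Let $c$ be a maximizer for $i=g-2$, and let $Z$ be Poincar\'e dual to $(c-c_1)/2$. Then $\deg Z=1$, and
\[ Z^2+c_1(Z)=\frac{c^2-c_1^2}{4}\geq 2(V_{g-2}-V_{g-1})\geq 0. \]
By the wall crossing formula and Taubes' theorem \cite{LL,Taubes}, either $Z$ or $-\mathrm{PD}(c_1)-Z$ is represented by a $J$--curve. The second class has negative degree, so \eqref{positive} rules it out. By \eqref{positive} again, a curve representing $Z$ has a component $E$ of degree $1$.

\medskip
{\bf Step 4:} We show that, for large $L$, the curve $E=E_L$ crosses the neck along a copy of $K'$.

We have an orthogonal splitting $H_2(X_L;\Q)=H_2(U;\Q)\oplus H_2(W;\Q)$. The degree fixes the second component of $[E_L]$. The adjunction inequality bounds the first, since $U$ is negative definite. So only finitely many classes occur, and the areas and genera of the $E_L$ are bounded. By \cite{BEHWZ}, a sequence of these curves with $L\to\infty$ converges to a holomorphic building.

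Consider the top level of this building, which lies in $W\cup((-\infty,0]\times Y)$. By \eqref{area} and Stokes' theorem, each nonconstant component $w$ satisfies
\[ \kappa\deg w>\text{the total action of the negative ends of }w\geq 0. \]
The degrees add up to $1$. So there is exactly one nonconstant component, it is simple, and its ends have total action less than $\kappa$. It has at least one end, because the degree of a closed surface in $W$ is divisible by $d\geq2$. By \eqref{short}, it has exactly one end, which is asymptotic to the simple orbit $K'$.

Choose a generic $s_0\ll 0$, so that $w$ meets $\{s_0\}\times Y$ transversely in one knot that is $C^1$--close to $K'$. For large $L$, the same is true of $E_L$. Fix such an $L$, and let $D$ be the part of $E_L$ in $U_L$ below the level $s_0$. It is a connected $J$--curve, possibly singular. Its boundary is a transverse knot, transversely isotopic to $K'$.

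\medskip
{\bf Step 5:} We show that $D$ is an embedded disk that meets $C$ once.

Let $r_i=D\cdot C_i\geq 0$, and let $r=\sum r_i$. Since $K'$ is not null-homologous in $Y\simeq U_L\setminus C$, we have $r\geq 1$. Let
\[ D_0=-\sum m_iC_i\in H_2(U;\Q) \]
be the class with $D_0\cdot C_i=r_i$ for all $i$. All entries of the inverse of the intersection matrix of $C$ are negative, so every $m_i$ is positive.

Let $h$ be the genus of $D$, and let $\delta\geq 0$ be its count of singularities. Closing up $D$ with a rational Seifert surface for its boundary gives the class $D_0$. The relative adjunction formula therefore reads
\begin{equation}\label{adjunction}
\slk(K')=2h-1+2\delta-D_0^2+c_1(D_0).
\end{equation}
Let $b_i=-C_i^2$, and let $v_i$ be the valence of $C_i$ in the plumbing graph. Then
\[ -D_0^2=\sum m_ir_i,\qquad c_1(D_0)=\sum m_i(b_i-2). \]
Adding up the equations $D_0\cdot C_i=r_i$ gives $\sum m_ib_i=\sum m_iv_i+r$. So \eqref{adjunction} becomes
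\begin{equation}\label{count}
\slk(K')=2h+2\delta+(r-1)+x,\qquad\text{where }x=\sum m_i(v_i+r_i-2).
\end{equation}

The number $x$ has a topological meaning. Let $\Gamma\subset Y$ consist of $r_i$ circle fibers over $C_i$, for each $i$. Its exterior $N_\Gamma$ is a union of products of $S^1$ with $(v_i+r_i)$--holed spheres. The linking class of $\Gamma$ takes the value $m_i>0$ on the circle fiber over $C_i$. Hence, whenever $q$ times this class is integral, it is represented by a fibration of $N_\Gamma$ transverse to the circles, and the fiber has Euler characteristic $-qx$ \cite{EN}.

If $r\geq2$, then $N_\Gamma$ is not a solid torus, so the fiber has no disk components and $x\geq 0$. If $r=1$, then $x\geq -1$. In cases (B) and (C), it now follows from \eqref{small} and \eqref{count} that $r=1$ and $h=\delta=0$. In case (A), the same follows from \eqref{caseA}.

So in all cases, $D$ is an embedded disk, it meets $C$ transversely in one smooth point, and $\Gamma$ is a curvetta knot. Moreover, \eqref{count} gives
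\begin{equation}\label{equal}
x=\slk(K')=-\chi(F)/d.
\end{equation}

\medskip
{\bf Step 6:} We show that $K'$ is equivalent to $\Gamma$.

Remove from $D$ its intersection with a small sublevel set of $\psi$. What remains is an annulus in a product $Y\times I$, running from $\Gamma$ at the bottom to $K'$ at the top. The height function $\psi$ is strictly subharmonic on this annulus, so after a small perturbation it is a Morse function without local maxima. Thus the annulus is a ribbon concordance.

Its exterior $\Omega$ is a homology cobordism from $N_\Gamma$ to $N$. It is built from $N_\Gamma\times I$ with equally many $1$-- and $2$--handles, and from $N\times I$ with $2$-- and $3$--handles \cite{Gordon}. In particular, $\pi_1(N)\to\pi_1(\Omega)$ is onto. A generator of $H^1(\Omega)\cong\Z$ restricts to the fibration classes of both $N$ and $N_\Gamma$. Let $F_\Gamma$ be the connected fiber of $N_\Gamma$. By \eqref{equal}, the free groups $\pi_1(F)$ and $\pi_1(F_\Gamma)$ have the same rank.

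Pass to the infinite cyclic covers. The rational chain complex of $(\widetilde\Omega,\widetilde N_\Gamma)$ is given by one square matrix over $\Q[t^{\pm1}]$. This matrix is invertible at $t=1$, and hence injective. It follows that $H_2(\widetilde\Omega;\Q)=0$, and that $H_1(F_\Gamma;\Q)$ injects into $H_1(\widetilde\Omega;\Q)$.

Comparing ranks, we see that the surjection $\pi_1(F)\to\pi_1(\widetilde\Omega)$ is an isomorphism on $H_1(\,\cdot\,;\Q)$. It is also onto on $H_2(\,\cdot\,;\Q)$. By Stallings' theorem \cite{Stallings}, its kernel lies in every term of the rational lower central series of the free group $\pi_1(F)$, and so it is trivial. Therefore $\pi_1(N)\to\pi_1(\Omega)$ is an isomorphism.

As $N$ is aspherical, there is a retraction $\Omega\to N$ that is the projection on $\partial N\times I$. It restricts to a degree one map $N_\Gamma\to N$, which is a meridian-preserving homeomorphism on the boundary. This map is onto on fundamental groups, and so it induces a surjection $\pi_1(F_\Gamma)\to\pi_1(F)$. A surjection between free groups of the same finite rank is an isomorphism. So the map is a homotopy equivalence, and by Waldhausen's theorem \cite{Waldhausen} it is homotopic rel boundary to a homeomorphism. Hence there is an orientation-preserving diffeomorphism $(Y,\Gamma)\cong(Y,K')$.

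\medskip
We can now finish the three cases. In case (C), we have shown that $N$ is a graph manifold, which contradicts the hyperbolicity of $K$.

In cases (A) and (B), attach a $2$--handle to $U$ along $\Gamma$, with the framing that corresponds to $\beta$. The result is the plumbing on a tree with one more vertex. Its boundary is the filling $N(\beta)$, and $K$ is the circle fiber over the new vertex.

In case (A), this plumbing is negative definite, as $X_L$ is, and its boundary is $S^3$. By the theorems of Grauert and Mumford \cite{Mumford}, it is obtained by blowing up a smooth point. So $K$ is the link of an irreducible plane curve germ.

In case (B), the plumbing is negative semidefinite, and its boundary is $S^1\times S^2$. By plumbing calculus \cite{Neumann}, it blows down to a single vertex of weight $0$. So it is a blow-up of $D^2\times\C P^1$ at points of the central fiber. A complex disk transverse to the new sphere blows down to a branch $(t^n,f(t))$, whose boundary is $K$. Finally, every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$.
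\end{proof}

\begin{proof}[Proof of Corollaries~\ref{genus} and~\ref{triple}]
Let $Y$ be a small singularity link, and let $U$ be the minimal resolution. The singularity is rational \cite{Nem17}, so $U$ is a plumbing of $k$ spheres with weights $-b_i\leq -2$. By \cite{Giroux,Honda,Wu,Ghiggini}, every tight contact structure on $Y$ is filled by a Stein structure $P$ on this plumbing, obtained by Legendrian surgery on unknots with rotation numbers $\rho_i$. These satisfy $|\rho_i|\leq b_i-2$ and $\rho_i\equiv b_i \pmod 2$.

All entries of the inverse of the intersection matrix are negative. Hence
\begin{equation}\label{extremal}
c_1(P)^2\geq c_1(U)^2,
\end{equation}
with equality exactly when $(\rho_i)=\pm(b_i-2)$. These two choices give conjugate contact structures. The Milnor fillable structure is tight, and its $d_3$ invariant shows that it is one of the two. So equality in \eqref{extremal} implies that $\partial P$ is Milnor fillable.

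Now suppose that $Y=S^3_p(K)$ with $p\geq 2g>0$. Then $K$ is an $L$--space knot, so it is fibered \cite{Ni07} and supports the standard contact structure \cite{Hedden}. By \cite[Theorem~2]{HP}, $\xi_p^+(K)$ is tight. Let $P$ be its filling as above, and glue on the cobordism $W$ of Step~1, case (A). The union is a blow-up of the ball, with exceptional classes $e_0,\dots,e_k$.

Put $\sigma_i=\deg e_i$. As in \eqref{onto}, the vector $(\sigma_i)$ is primitive, and $H_2(P)$ is its orthogonal complement. So $\sum\sigma_i^2=|H_1(Y)|=p$. Formula \eqref{adjunction}, applied to the symplectic disk $\Delta$ bounded by $K$, gives $2g=\sum\sigma_i^2-\sum\sigma_i$. Since $c_1(e_i)=1$, projecting $c_1$ to $H_2(P;\Q)$ gives
\begin{equation}\label{square}
c_1(P)^2=-(k+1)+\frac{(p-2g)^2}{p}.
\end{equation}
Together with \eqref{extremal}, this is the inequality in Corollary~\ref{genus}. If equality holds, then $\xi_p^+(K)$ is Milnor fillable, and $K$ is algebraic by Theorem~\ref{sphere}.

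Conversely, let $K$ be algebraic, and let $p>\sum m_i^2$. Starting from the minimal normal crossing resolution, blow up $p-\sum m_i^2$ more times where the strict transform meets the exceptional curve. Deleting the last exceptional sphere leaves a connected negative definite plumbing with boundary $S^3_p(K)$. The computation that led to \eqref{square} applies to this plumbing, and shows that $\nu(S^3_p(K))=(p-2g)^2/p$.

Any knot with the same $p$--surgery and the same Alexander polynomial as $K$ is an $L$--space knot of the same genus. So it also attains equality, and it is algebraic. Algebraic knots are determined by their Alexander polynomials (see \cite{EN}), which completes the proof of Corollary~\ref{genus}.

Under the hypothesis of Corollary~\ref{triple}, the only possible rotation vectors are $\pm(b_i-2)$. So every tight contact structure on $Y$ is Milnor fillable. A Mazur-type manifold with boundary $\pm Y$ has winding number at least $2$ by \cite{CT}, and $K'$ supports a tight contact structure on $Y$. Thus Theorem~\ref{main} applies.

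Finally, suppose that $S^3_p(K)\cong\pm Y$ with $p\geq 2g(K)$. Then the dual knot is Floer simple \cite{RR}, so both $\xi^+_p(K)$ and $\xi^-_p(K)$ are tight \cite[Theorem~1]{HP}. One of them lives on $Y$, and is therefore Milnor fillable. By Theorem~\ref{sphere}, $K$ is not hyperbolic.
\end{proof}

\end{document}
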